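\documentclass[twocolumn,aps,pra]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bQ}{\boldsymbol{Q}}

\begin{document}

\title{Universal resonant Bose gases without few-body losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Resonant Bose gases with dispersion $k^{d/2+\delta}$ have been predicted to decay at a rate suppressed by one power of $\delta$.
In this article, we show that for small $\delta$ their few-body losses vanish altogether, in both two and three dimensions.
For a two-channel model of the resonance, we prove that up to $c/\delta$ atoms have no state of negative energy at any cutoff, where $c$ is a positive constant.
Their Green's functions have a zero-range limit with no three-body or higher parameter.
The order $1/\delta$ is optimal, since larger clusters collapse.
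Consequently, a trapped cloud below the threshold never recombines, and the loss rate of a macroscopic thermal gas vanishes at all orders below $c/\delta$ in the fugacity.
\end{abstract}

\maketitle

A Bose gas tuned to a two-body resonance is a natural setting for universal many-body physics, and it has been studied experimentally in both the thermal and the degenerate regimes~\cite{Rem,Fletcher,Makotyn}.
With the usual quadratic dispersion in three dimensions (3D), however, three resonant bosons collapse in the zero-range limit~\cite{Thomas} and support a tower of Efimov states~\cite{Efimov}.
Such negative-energy states introduce a three-body parameter.
They also permit recombination, in which the released energy ejects atoms from the trap.

Jiang, Maki, and Zhou proposed to ease both problems with the dispersion $k^{d/2+\delta}$, which long-range hopping can produce in $d=2$ and $3$ dimensions~\cite{JMZ}.
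The small number $\delta$ controls a loop expansion similar to the one near four dimensions~\cite{NishidaSon,Jiang2014}.
For the resonant condensate they obtained $\text{Re}\,\mu\sim\sqrt{\delta}\,\epsilon_F$, with $\epsilon_F$ the Fermi energy at the same density.
The ratio $|\text{Im}\,\mu/\text{Re}\,\mu|$ was found to be $5.89\delta$ in two dimensions (2D) and $3.79\delta$ in 3D.
No ultraviolet parameter appeared in the expansion, which suggested that Efimov physics is absent.
They left open which cluster states lie below the gas.

Later studies of these dispersions have treated three-body spectra and contact relations~\cite{Sun,SunContact,Huo}.
Closest to our subject, Sun, Feng, and Zhang solved the three-body equation numerically and found that the Efimov tower disappears for $\delta\lesssim0.03$ in 2D and $\delta\lesssim0.06$ in 3D~\cite{Sun}.
This does not exclude larger clusters, which bosons form more easily, and a finite order of the loop expansion cannot exclude them either.
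To our knowledge, the stability of four or more such bosons has remained undecided.

In this article, we control the multiple-scattering series to all orders and locate the smallest atom number $N_c$ at which a state of negative energy exists.
We prove that
\begin{equation}
\label{eq:main}
\frac{c}{\delta}<N_c\le\frac{\xi_d+o(1)}{\delta}\qquad(\delta\to0),
\end{equation}
where $c>0$, $\xi_2=1/16$, and $\xi_3\approx0.107$.
For $N\le c/\delta$ we also prove that the zero-range limit exists and is universal.
Thus recombination of any fixed number of atoms is strictly forbidden once $\delta$ is small enough.

We treat 2D and 3D together, with $\hbar=1$, $\epsilon_{\bk}=k^z/2$, $z=d/2+\delta$, and $0<\delta\le1/20$.
It is convenient to define $\kappa=2\delta/z<1/10$ and $\int_{\bk}=\int d^dk/(2\pi)^d$, so that
\begin{equation}
\label{eq:dos}
\int_{\bk}f(2\epsilon_{\bk})=A\int_0^\infty dx\,x^{1-\kappa}f(x).
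\end{equation}
Here $A=|\mathbb{S}^{d-1}|/[(2\pi)^dz]$, and $|\mathbb{S}^{j}|$ is the area of the unit $j$-sphere.
The kinetic energy of a pair is $x_{\bk\bq}=\epsilon_{\bk}+\epsilon_{\bq}$.
Since $1<z<2$, its minimum at total momentum $\bP$ is $x_P=2\epsilon_{\bP/2}\ge\epsilon_{\bP}/2$.

The resonance is described by the two-channel Hamiltonian
\begin{align}
\label{eq:H}
H={}&\int_{\bk}\epsilon_{\bk}b^\dagger_{\bk}b_{\bk}+\nu\int_{\bP}m^\dagger_{\bP}m_{\bP}\nonumber\\
&-\frac{g}{\sqrt2}\int_{\bk,\bq}F(x_{\bk\bq})\left(m^\dagger_{\bk+\bq}b_{\bk}b_{\bq}+h.c.\right),
\end{align}
where $b^\dagger$ creates an atom and $m^\dagger$ a molecule, which counts as two atoms.
The form factor $F$ is any nonincreasing function of $x/\Lambda$ that equals $1$ for $x\le\Lambda$ and $0$ for $x\ge2\Lambda$.
Molecules with $x_P\ge2\Lambda$ decouple and are omitted.
We take
\begin{equation}
\label{eq:tuning}
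g^2=r\,\frac{\kappa\Lambda^\kappa}{A},\qquad
\nu=g^2\int_{\bk}\frac{F^2(2\epsilon_{\bk})}{2\epsilon_{\bk}},
\end{equation}
with any $1\le r\le2$.
The second relation is the resonance condition.
The first says that the molecule stands in for the atom pairs above the cutoff, since $g^{-2}=\int_{2\epsilon_{\bk}>\Lambda}(2\epsilon_{\bk})^{-2}$ for $r=1$.
At fixed atom number the interaction is a bounded operator.
Below, $C$ denotes positive constants independent of $\delta$, $N$, $\Lambda$, $F$, and $r$.

Apart from form factors, the $T$-matrix at energy $-\omega$ and total momentum $\bP$ is $-1/\Pi(\omega,\bP)$, where
\begin{equation}
\label{eq:Pi}
\Pi(\omega,\bP)=\frac{\omega+\nu}{g^2}-\int_{\bk}\frac{F^2(x_{\bk,\bP-\bk})}{x_{\bk,\bP-\bk}+\omega}.
\end{equation}
As $\Lambda\to\infty$ it tends to the resonant contact $T$-matrix of Ref.~\cite{JMZ}, with $\Pi(\omega,0)=\pi A\omega^{1-\kappa}/\sin\pi\kappa$.
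We need its imaginary-time form $D_{\bP}(t)$, defined by $1/\Pi=\int_0^\infty dt\,e^{-\omega t}D_{\bP}(t)$.
Appendix~\ref{app:A} shows that, uniformly in the cutoff,
\begin{equation}
\label{eq:D}
0\le D_{\bP}(t)\le\frac{4\kappa}{A}\,t^{-\kappa}e^{-e_Pt},\qquad e_P=\frac{\kappa x_P}{48}.
\end{equation}
Each collision therefore carries a small factor $\kappa$.
The energy $e_P$ associated with the motion of the colliding pair is equally small, and the analysis has to balance these two effects.

We first consider an even number of atoms, $N=2M$, and organize them into $M$ labeled pairs, in the spirit of Dyson's boson mapping~\cite{Dyson}.
A two-atom state $\psi$ with molecular component $g\chi_{\bP}$ and symmetric atomic component $\varphi(\bk,\bq)$ is created by
\begin{equation}
B^\dagger(\psi)=g\int_{\bP}\chi_{\bP}m^\dagger_{\bP}+\frac{1}{\sqrt2}\int_{\bk,\bq}\varphi(\bk,\bq)b^\dagger_{\bk}b^\dagger_{\bq}.
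\end{equation}
The linear map $J$ that sends $\psi_1\otimes\cdots\otimes\psi_M$ to $\prod_aB^\dagger(\psi_a)|0\rangle$ symmetrizes the wave function, and its range is the whole $N$-atom sector.
Every term of $H$ acts within a single pair, except when atoms from two different pairs form a molecule.
Using $[b_{\bk},B^\dagger]=\sqrt2\int_{\bq}\varphi(\bk,\bq)b^\dagger_{\bq}$, we obtain the identity
\begin{equation}
\label{eq:map}
HJ=J\Big(\sum_ah_a-\sum_{a\ne b}X_{ab}\Big),
\end{equation}
where $h_a$ is the full two-atom Hamiltonian of pair $a$.
The exchange $X_{ab}$ turns pair $a$ into a molecule with momentum $\bP$ and leaves the other two atoms, $\bq$ and $\bq'$, in pair $b$.
Its amplitude is
\begin{equation}
\label{eq:X}
2g\int_{\bk}F(x_{\bk,\bP-\bk})\,\varphi_a(\bk,\bq)\,\varphi_b(\bP-\bk,\bq'),
\end{equation}
symmetrized in $\bq$ and $\bq'$.

Let $\Psi$ and $\Psi'$ be $N$-atom states whose momentum wave functions are bounded and compactly supported.
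Since $X_{ab}$ is bounded at finite $\Lambda$, the time-ordered expansion of $e^{-tH}J$ in exchanges converges at each $t$.
For $\omega>0$ we study
\begin{equation}
\label{eq:G}
G(\omega)=\int_0^\infty dt\,e^{-\omega t}\langle\Psi'|e^{-tH}|\Psi\rangle=\sum_{L=0}^\infty G^{(L)},
\end{equation}
where $G^{(L)}$ contains $L$ exchanges and $L+1$ time intervals $\tau_0,\dots,\tau_L$.
All kernels in this series are nonnegative, so we may replace the wave functions by their moduli and each kernel by an upper bound.
The outcome of the following estimates is Eq.~\eqref{eq:geo}.

Between two exchanges in which it takes part, a pair evolves with $e^{-th}$.
This is the sum of free propagation and a scattered part.
The latter is $D_{\bP}$, convolved in time with $F(x)e^{-xt}$ at each end where the pair consists of two atoms.
Chebyshev's integral inequality for a decreasing and an increasing function gives
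\begin{equation}
\int_0^tds\,s^{-\kappa}e^{-(x-e_P)(t-s)}\le\frac{t^{-\kappa}}{(1-\kappa)(x-e_P)},
\end{equation}
which is at most $2t^{-\kappa}/x$ because $x\ge x_P$.
By Eq.~\eqref{eq:D}, the atomic component after a time $t$ thus obeys
\begin{equation}
\label{eq:prop}
\varphi_t\le e^{-xt}\varphi+\frac{C\kappa\,e^{-e_Pt}}{t^\kappa\,x}
\left[\chi_{\bP}+\int_{\bk}\frac{\varphi(\bk,\bP-\bk)}{x_{\bk,\bP-\bk}}\right].
\end{equation}
The molecular component is bounded by the second term with $1/g$ in place of the prefactor $1/x$.

We call the pair \emph{loose} in the first term of Eq.~\eqref{eq:prop} and a \emph{dimer} in the second.
A loose pair is labeled by its two momenta.
A dimer is labeled only by $\bP$, and its factor $1/x$ is supplied when it is next broken up.
Because a dimer lives at least as long as the interval $\tau$ that follows its creation, we can replace $t^{-\kappa}$ by $\tau^{-\kappa}$.
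The time integrals then factorize.
Each interval carries $e^{-\Omega\tau}$, with
\begin{equation}
\Omega=\sum_{\text{dimers}}e_{P_a}+\sum_{\text{loose}}x_b,
\end{equation}
and a factor $C\kappa\tau^{-\kappa}$ for each dimer created at its start.
The factor $g$ in Eq.~\eqref{eq:X} is absorbed in the definition of $\chi$, so these bounds no longer depend on the cutoff.

Let $w_L$ be the resulting bound on the amplitude after $L$ exchanges, integrated over $\tau_0,\dots,\tau_L$.
We compare it with a positive weight, as in the Schur test used for fermions with contact interactions in Ref.~\cite{Moser}.
The weight that works here is
\begin{equation}
\label{eq:W}
W=\prod_{\text{dimers}}\epsilon_{\bP}^{-2u}\prod_{\text{loose}}\frac{(\epsilon_{\bq}\epsilon_{\bq'})^{-u}}{x_{\bq\bq'}},\qquad u=\frac27.
\end{equation}
Assume $M\kappa<1$.
The first time integral, $\int d\tau_0\,\tau_0^{-j\kappa}e^{-\omega\tau_0}$ with $j\le M$, is then finite.
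Moreover, $1/x$ is locally integrable in the relative momentum, uniformly in $\bP$, and $W$ is bounded below on compact sets.
Hence $w_0\le K_0W$ for a finite $K_0$.
In the later intervals we use $e^{-\omega\tau}\le1$.

Now suppose that $w_L\le K_LW$.
After summing over its two possible labels, a pair entering the next exchange contributes the wave function
\begin{equation}
\label{eq:phi}
\phi(\bk,\bq)=\frac{\epsilon_{\bk+\bq}^{-2u}+(\epsilon_{\bk}\epsilon_{\bq})^{-u}}{x_{\bk\bq}}.
\end{equation}
The other $M-2$ pairs keep their labels and their factors in $W$.
Pair $a$ leaves the exchange as a dimer with momentum $\bP$.
Pair $b$ leaves either loose or as a dimer with momentum $\bQ$.
As shown in Appendix~\ref{app:B}, the amplitudes for the two cases satisfy
\begin{align}
I(\bP;\bq,\bq')&\equiv\int_{\bk}\phi(\bk,\bq)\,\phi(\bP-\bk,\bq')\nonumber\\
&\le\frac{C(\epsilon_{\bq}\epsilon_{\bq'})^{-u}}{(x_{\bq\bq'}+\epsilon_{\bP})^{2u+\kappa}}
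\label{eq:I1}
\end{align}
and
\begin{equation}
\label{eq:I2}
\int_{\bq}\frac{I(\bP;\bq,\bQ-\bq)}{x_{\bq,\bQ-\bq}}\le C(\epsilon_{\bP}+\epsilon_{\bQ})^{1-2\kappa-4u}.
\end{equation}
Divided by the weights of the two outgoing pairs, these are at most $Cx_{\bq\bq'}^{1-\kappa}$ and $C(\epsilon_{\bP}+\epsilon_{\bQ})^{1-2\kappa}$.
The next time integral gives $C\kappa\Omega^{\kappa-1}$ in the first case and $C\kappa^2\Omega^{2\kappa-1}$ in the second.
Summing over the pairs that can have made the last exchange, we find
\begin{align}
\label{eq:step}
\frac{w_{L+1}}{K_LW}\le{}&C\kappa\sum_{a\ \text{dimer}}\ \sum_{b\ \text{loose}}\Big(\frac{x_b}{\Omega}\Big)^{1-\kappa}\nonumber\\
&+C\kappa^2\sum_{a,b\ \text{dimers}}\Big(\frac{\epsilon_{\bP_a}+\epsilon_{\bP_b}}{\Omega}\Big)^{1-2\kappa}.
\end{align}
By the definition of $\Omega$, we have $\sum_bx_b\le\Omega$ and $\sum_a\epsilon_{\bP_a}\le96\,\Omega/\kappa$.
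Concavity bounds the two double sums by $M^{1+\kappa}$ and $CM^{1+2\kappa}/\kappa$, respectively.
The slow motion of the dimers thus costs only one of the two powers of $\kappa$.
Since $M^{2\kappa}\le e^{2/e}$ for $M\kappa<1$, we can take $K_{L+1}=CM\kappa K_L$.

The final overlap with $\Psi'$ is finite because $\phi$ and $\epsilon_{\bP}^{-2u}$ are locally integrable.
We conclude that
\begin{equation}
\label{eq:geo}
|G^{(L)}|\le K\,(C_0N\delta)^L,
\end{equation}
where $C_0$ is a numerical constant and $K$ is independent of $L$.
If $\Psi$ and $\Psi'$ contain only atoms, $K$ is also independent of $\Lambda$, $F$, and $r$.
For odd $N$, we complete the last pair with a noninteracting spectator of dispersion $\epsilon_{\bk}$ and energy below $\omega/2$.
The pair containing it is always loose, so the same estimates apply with some terms deleted.
Using them at $\omega/2$ gives Eq.~\eqref{eq:geo} again.

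We now fix $c>0$ so small that $N\le c/\delta$ implies $M\kappa<1$ and $C_0N\delta\le1/2$.
Then $G(\omega)$ is finite for every $\omega>0$.
For $\Psi'=\Psi$ this is possible only if $\Psi$ has no spectral weight at negative energy.
Such states are dense, and therefore
\begin{equation}
\label{eq:pos}
H\ge0\qquad\text{for all }N\le c/\delta\text{ and all }\Lambda.
\end{equation}
This is the lower bound in Eq.~\eqref{eq:main}.
It excludes Efimov towers and isolated negative-energy clusters alike, at every total momentum.

The same estimates establish universality.
For states that contain only atoms, the integrands of Eq.~\eqref{eq:G} depend on the short-range parameters only through $F$ and $D_{\bP}(t)$.
As $\Lambda\to\infty$, $F$ tends to $1$ and $D_{\bP}(t)$ to its contact value (Appendix~\ref{app:A}).
We have bounded the integrands by cutoff-independent functions whose integrals have a finite sum.
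By dominated convergence, the Green's function
\begin{equation}
\label{eq:limit}
G_\infty(\omega)=\lim_{\Lambda\to\infty}\langle\Psi'|(H+\omega)^{-1}|\Psi\rangle
\end{equation}
exists for $N\le c/\delta$ and is independent of $F$ and $r$.
It is given by a geometrically convergent series built from free propagators and the $T$-matrix of Ref.~\cite{JMZ} alone.
In particular, it is scale invariant and needs no three-body or higher counterterm.

We next show that the order $1/\delta$ cannot be improved.
The mechanism is the mean-field attraction between atomic and molecular condensates, which also binds quadratically dispersing bosons at a narrow resonance~\cite{Wang}.
By scaling, $H$ is unitarily equivalent to $\Lambda$ times the Hamiltonian with $\Lambda=1$, so we set $\Lambda=1$.
Take a normalized real orbital $v(\boldsymbol{r})$ containing only momenta so small that $F=1$, and let $Y=(\int d^dr\,v^4)^{1/2}$.
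Let $|j\rangle$ have $j$ molecules in the orbital $v^2/Y$ and $l=N-2j$ atoms in $v$.
Then
\begin{align}
\langle j|H|j\rangle&=l\langle v|\epsilon|v\rangle+j\nu,\nonumber\\
\langle j+1|H|j\rangle&=-\frac{gY}{\sqrt2}\sqrt{(j+1)\,l\,(l-1)}.
\end{align}
We superpose about $\sqrt N$ consecutive states with equal amplitudes, around $l=\sigma N$ with $0<\sigma<1$.
For large $N$ the trial energy is
\begin{align}
\label{eq:trial}
\frac{E}{N}={}&\sigma\left[\langle v|\epsilon|v\rangle-gY\sqrt{(1-\sigma)N}\,[1+o(1)]\right]\nonumber\\
&+\tfrac12(1-\sigma)\nu+o(1).
\end{align}
As $\delta\to0$ at fixed $v$, we have $\nu=O(\delta)$ and $\langle v|\epsilon|v\rangle\to\frac12\int_{\bk}k^{d/2}|v_{\bk}|^2$.

The best orbital follows from the sharp Sobolev inequality~\cite{Lieb},
\begin{equation}
\inf_v\frac{\int_{\bk}k^{d/2}|v_{\bk}|^2}{(\int d^dr\,v^4)^{1/2}}=S_d\equiv|\mathbb{S}^d|^{1/2}\,\frac{\Gamma(3d/4)}{\Gamma(d/4)}.
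\end{equation}
The ratio is invariant under dilations, and functions of compact momentum support are dense, so our orbitals approach the infimum.
Choosing $\sigma$ small, we see that Eq.~\eqref{eq:trial} is negative for small $\delta$ whenever $g^2N$ exceeds $S_d^2/4$ by a fixed margin.
Since $g^2\ge\kappa/A$, this proves the upper bound in Eq.~\eqref{eq:main} with
\begin{equation}
\xi_d=\frac{|\mathbb{S}^{d-1}|\,S_d^2}{8(2\pi)^d}.
\end{equation}
The coefficients are listed in Table~\ref{ta:1}.
Beyond $N_c$ the ground-state energy is proportional to $-\Lambda$, as in the Thomas collapse.
This answers the question of Ref.~\cite{JMZ} about clusters at resonance: negative-energy clusters exist, but the smallest has of order $1/\delta$ atoms.

\begin{table}[t]
\caption{The coupling $\kappa/A$, the Sobolev constant $S_d$, and the resulting bound $\xi_d$ on $N_c\delta$ for $\delta\to0$.}
\label{ta:1}
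\begin{ruledtabular}
\begin{tabular}{lcc}
 & 2D & 3D\\
\hline
$\kappa/A$ & $4\pi\delta$ & $4\pi^2\delta$\\
$S_d$ & $\sqrt\pi$ & $\sqrt2\,\pi\,\Gamma(9/4)/\Gamma(3/4)$\\
$\xi_d$ & $1/16$ & $\Gamma(9/4)^2/[8\Gamma(3/4)^2]\approx0.107$
\end{tabular}
\end{ruledtabular}
\end{table}

These results have direct consequences for the lifetime.
Consider $N\le c/\delta$ atoms with total energy $E$ in a trap potential $U\ge0$, which acts as $2U$ on a molecule.
Energy conservation and Eq.~\eqref{eq:pos} bound the potential energy by $E$.
The number of atoms in the region where $U$ reaches the trap depth $U_0$ therefore obeys
\begin{equation}
\label{eq:trap}
\langle N_{\text{out}}(t)\rangle\le E/U_0
\end{equation}
at all times and for every cutoff.
Such a cloud has an infinite lifetime against recombination.

A macroscopic gas lies beyond $N_c$ and can only be metastable.
In the nondegenerate regime its losses are described by the usual rate equations~\cite{Mehta}, in which collisions of $N$ atoms contribute at order $\zeta^N$ in the fugacity $\zeta$.
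If $N\le N_c$, every fragment of such a collision has nonnegative energy, and none can carry away more energy than was brought in.
Apart from ordinary evaporation, these collisions cause no loss.
The loss rate per atom is then
\begin{equation}
\label{eq:rate}
\Gamma_{\text{loss}}=O(\zeta^{N_c})=O(\zeta^{c/\delta}),
\end{equation}
to be compared with $O(\zeta^2)$ for the conventional resonant gas~\cite{Rem,Fletcher}.
The small parameter now appears in the exponent rather than in a prefactor.

The nondegenerate regime is unusually wide here, because moving dimers are heavy.
In the zero-range limit, write $\Pi(0,\bP)=\gamma A\epsilon_{\bP}^{1-\kappa}$, where $\gamma$ has a finite positive limit as $\delta\to0$.
For $E\ll\epsilon_{\bP}$, Eq.~\eqref{eq:Pi} gives $\Pi(0,\bP)-\Pi(-E,\bP)\simeq AE\epsilon_{\bP}^{-\kappa}/\kappa$.
The $T$-matrix thus has a pole at the positive energy $\gamma\kappa\epsilon_{\bP}$, to leading order in $\delta$.
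This branch dominates the second virial coefficient, and the density at inverse temperature $\beta$ is
\begin{equation}
n\simeq4A\beta^{-d/z}\left[\zeta+\frac{2\zeta^2}{\gamma^2\kappa^2}\right].
\end{equation}
For $\delta\,\epsilon_F\ll\beta^{-1}\ll\epsilon_F/\delta$ the second term prevails.
The pressure is then $n/2\beta$, the compressibility is positive, and $\zeta\sim\beta\epsilon_F\delta$.
A thermal gas with the same density and energy as the condensate of Ref.~\cite{JMZ} has $\beta^{-1}\sim\sqrt\delta\,\epsilon_F$.
Its fugacity is only of order $\sqrt\delta$, so it falls within this regime.

The scope of these statements should be kept in mind.
Equations~\eqref{eq:main}, \eqref{eq:limit}, and \eqref{eq:trap} are rigorous for the model \eqref{eq:H}, \eqref{eq:tuning}.
Equation~\eqref{eq:rate} holds order by order in $\zeta$, and we have not bounded its coefficient uniformly in $\delta$.
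It does not conflict with the nonzero $\text{Im}\,\mu$ of Ref.~\cite{JMZ}, since the condensate is an excited state that can decay into atoms and dimers of positive energy.
We have not evaluated $c$, and the three-body thresholds of Ref.~\cite{Sun} show that $\delta$ can be at most a few percent.
Finally, other microscopic interactions, including a single-channel lattice attraction, may have additional deep states at the cutoff scale.
Equation~\eqref{eq:pos} is not claimed for them.

In summary, we have shown that resonant bosons with dispersion $k^{d/2+\delta}$ in 2D and 3D are stable and universal up to an atom number of order $1/\delta$, and that they collapse beyond it.
All few-body recombination channels below this number are closed.
Whether $N_c\delta$ has a limit as $\delta\to0$, and whether that limit equals $\xi_d$, remain open.

\appendix
\section{Uniform bound and zero-range limit of the two-body propagator}
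\label{app:A}

Let $\bk$ be the relative momentum and $x=\epsilon_{\bP/2+\bk}+\epsilon_{\bP/2-\bk}$, with $x_P<2\Lambda$.
Convexity gives $x\ge\max(2\epsilon_{\bk},x_P)$, and
\begin{equation}
\label{eq:A1}
\Pi(\omega,\bP)=\frac{\omega}{g^2}+\int_{\bk}\left[\frac{F^2(2\epsilon_{\bk})}{2\epsilon_{\bk}}-\frac{F^2(x)}{x+\omega}\right].
\end{equation}
For $\omega\ge0$ the integrand is nonnegative and is smallest at $\bP=0$.
Since $g^{-2}\ge\frac A2\int_\Lambda^\infty dy\,y^{-1-\kappa}$,
\begin{equation}
\label{eq:A2}
\Pi(\omega,\bP)\ge\frac A2\int_0^\infty dy\,\frac{\omega y^{-\kappa}}{y+\omega}\ge\frac{A}{2\kappa}\,\omega^{1-\kappa}.
\end{equation}
At $\omega=0$, the integrand is at least $1/(4\epsilon_{\bk})$ in the region $2\epsilon_{\bk}<x_P/2$.
Hence $\Pi(0,\bP)\ge Ax_P^{1-\kappa}/4$.

Next, $g^{-2}$ and $\int_{\bk}x^{-2}$ are each at most $2Ax_P^{-\kappa}/\kappa$.
With $x-e_P\ge x/2$, this yields
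\begin{align}
\Pi(0,\bP)-\Pi(-e_P,\bP)&\le e_P\Big(g^{-2}+2\int_{\bk}x^{-2}\Big)\nonumber\\
&\le\frac A8x_P^{1-\kappa}\le\frac12\Pi(0,\bP).
\end{align}
Because $\Pi$ is increasing and concave in $\omega$, it follows that for $\omega\ge0$
\begin{equation}
\label{eq:A4}
\Pi(\omega-e_P,\bP)\ge\frac12\Pi(\omega,\bP)\ge\frac{A}{4\kappa}\,\omega^{1-\kappa}.
\end{equation}
Now $1/\Pi$ is $g^2$ times the molecular matrix element of $(h+\omega)^{-1}$.
It thus equals $\int d\varrho(E)/(E+\omega)$ for a positive measure $\varrho$, and $D_{\bP}(t)=\int d\varrho\,e^{-Et}$.
By Eq.~\eqref{eq:A4}, $1/\Pi$ has no singularity at $\omega>-e_P$, so $\varrho$ is supported on $E\ge e_P$.
Using $e^{-y}\le1/(1+y)$ for $y\ge0$, we obtain
\begin{equation}
e^{e_Pt}D_{\bP}(t)\le\frac{1}{t\,\Pi(t^{-1}-e_P,\bP)}\le\frac{4\kappa}{A}\,t^{-\kappa},
\end{equation}
which is Eq.~\eqref{eq:D}.

For the limit $\Lambda\to\infty$, fix $\omega>0$ and $\bP$.
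The number $\Delta=\omega+\sup_{\bk}(x-2\epsilon_{\bk})$ is finite because $z<2$.
With $R(y)=F^2(y)/y$ and $y=2\epsilon_{\bk}$, the integrand of Eq.~\eqref{eq:A1} is at most $R(y)-R(y+\Delta)$.
Shifting the variable in the second term and using $R\le1/y$, we bound the contribution of $y>y_0$ by $A\Delta(1+\kappa^{-1})y_0^{-\kappa}$, uniformly in the cutoff.
Since $g^{-2}\to0$,
\begin{equation}
\Pi(\omega,\bP)\to\int_{\bk}\left[\frac{1}{2\epsilon_{\bk}}-\frac{1}{x+\omega}\right],
\end{equation}
independently of $F$ and $r$.
The functions $D_{\bP}(t)$ are nonincreasing and obey the uniform bound \eqref{eq:D}.
The continuity theorem for Laplace transforms then gives their convergence for almost every $t$.

\section{The two exchange integrals}
\label{app:B}

Suppose that $\rho(\bk)$ is the minimum of at most four translates of $\epsilon_{\bk}$.
For any $f\ge0$, Eq.~\eqref{eq:dos} implies
\begin{equation}
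\label{eq:B1}
\int_{\bk}f(\rho(\bk))\le C\int_0^\infty d\rho\,\rho^{1-\kappa}f(\rho).
\end{equation}

To prove Eq.~\eqref{eq:I1}, let $\rho$ be the minimum of $\epsilon_{\bk}$, $\epsilon_{\bk+\bq}$, $\epsilon_{\bP-\bk}$, and $\epsilon_{\bP-\bk+\bq'}$.
Write $x_1=x_{\bk\bq}$, $x_2=x_{\bP-\bk,\bq'}$, and $y=x_{\bq\bq'}+\epsilon_{\bP}$.
We use $x_1\ge\epsilon_{\bq}$ in the first term of Eq.~\eqref{eq:phi} and $x_1\ge\epsilon_{\bk}$ in the second, and find
\begin{equation}
\phi(\bk,\bq)\le2\,\epsilon_{\bq}^{-u}x_1^{u-1}\rho^{-2u}.
\end{equation}
The same bound holds for $\phi(\bP-\bk,\bq')$, with $\bq'$ and $x_2$.
Both $x_1$ and $x_2$ are at least $\rho$, and $x_1+x_2\ge y/2$.
Hence $x_1x_2\ge\rho\max(\rho,y/4)$, and Eq.~\eqref{eq:B1} gives
\begin{equation}
I\le C(\epsilon_{\bq}\epsilon_{\bq'})^{-u}\int_0^\infty\frac{d\rho\,\rho^{-3u-\kappa}}{\max(\rho,y/4)^{1-u}}.
\end{equation}
The integral converges at zero because $3u+\kappa<6/7+1/10<1$, and at infinity because $u>0$.
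By scaling it is at most $Cy^{-2u-\kappa}$, as required.

To prove Eq.~\eqref{eq:I2}, take $\rho=\min(\epsilon_{\bq},\epsilon_{\bQ-\bq})$, $x=x_{\bq,\bQ-\bq}$, and $y=\epsilon_{\bP}+\epsilon_{\bQ}$.
Then $x\ge\rho$ and $x+\epsilon_{\bP}\ge\max(\rho,y/2)$.
By Eqs.~\eqref{eq:I1} and \eqref{eq:B1}, the left side of Eq.~\eqref{eq:I2} is at most
\begin{equation}
C\int_0^\infty\frac{d\rho\,\rho^{-2u-\kappa}}{\max(\rho,y/2)^{2u+\kappa}}\le Cy^{1-2\kappa-4u}.
\end{equation}
This integral converges at zero because $2u+\kappa<1$, and at infinity because $4u=8/7>1$.
All the constants remain bounded as $\delta\to0$.

\end{document}
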